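\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\ii{{\rm i}}
\def\qed{\rule{0.2cm}{0.2cm}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Scalar conservation laws with spatially rough stochastic forcing: the exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a periodic scalar conservation law with stochastic forcing is well-posed in $L^1$, in any dimension, when the flux is $C^{1,1}$ and the noise coefficient has a quarter of a derivative in space and is $1/2$-H\"older in the unknown: there is a unique generalized kinetic solution, it is a function, and it is the limit of the parabolic approximation. In dimension two and higher, this statement fails for every exponent below $1/4$.
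\end{abstract}

\section{Introduction}

Fix a time $T>0$ and independent Brownian motions $(\beta_k)_{k\geq1}$ on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. We consider the equation
\begin{equation}\label{SCL}
du+\div(A(u))dt=\sum_{k\geq1}g_k(x,u)d\beta_k(t),\qquad x\in\T^N=\R^N/\Z^N,\ t\in(0,T),
\end{equation}
with initial datum $u_0\in L^1(\T^N)$. The flux $A\colon\R\to\R^N$ is continuous, with no restriction on its growth. The map $g=(g_k)\colon\T^N\times\R\to\ell^2$ is measurable and satisfies, for all $R\geq1$,
\begin{align}
|g(x,\xi)|^2&\leq D_0(1+\xi^2),\label{H1}\\
|g(x,\xi)-g(x,\zeta)|^2&\leq D_R|\xi-\zeta|\qquad\mbox{if }|\xi|,|\zeta|\leq R.\label{H2}
\end{align}
The regularity of $A$, and that of $g$ in $x$, are measured by
\begin{align*}
\omega^A_R(\delta)&=\sup_{|\xi|\leq R,\,|z|\leq\delta}|A(\xi+z)-2A(\xi)+A(\xi-z)|,\\
\omega^g_R(\eps)&=\sup_{|h|\leq\eps}\int_{\T^N}\sup_{|\xi|\leq R}|g(x+h,\xi)-g(x,\xi)|^2dx.
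\end{align*}
Our main hypothesis is
\begin{equation}\label{H3}
\liminf_{(\eps,\delta)\to(0,0)}\left(\frac{\omega^A_R(\delta)}{\eps}+\frac{\omega^g_R(\eps)}{\delta}\right)=0\qquad\mbox{for all }R\geq1.
\end{equation}
It holds if $\omega_R^A(\delta)=O(\delta^{r})$ and $\omega^g_R(\eps)=O(\eps^{1/r})$ for some $r>0$, one of the two $O$'s being a $o$: take for $\delta$ a small or a large multiple of $\eps^{1/r}$. The principal case is $r=2$:
\begin{equation}\label{quarter}
A'\mbox{ is locally Lipschitz continuous and }\omega^g_R(\eps)=o(\eps^{1/2}).
\end{equation}
This covers coefficients that are $C^\alpha$ in $x$, locally uniformly in $\xi$, with $\alpha>1/4$. It also covers every additive noise with $g\in L^\infty\cap H^{1/4}(\T^N;\ell^2)$, so $g$ may be discontinuous. If $g$ is Lipschitz continuous in $x$, then \eqref{H3} allows any flux that is locally H\"older continuous with exponent larger than $1/2$. If $g$ does not depend on $x$, it allows any continuous flux.
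\medskip

Equation \eqref{SCL} was studied by Kim \cite{Kim} for additive noise and by Feng and Nualart \cite{FN} for multiplicative noise. Debussche and Vovelle \cite{DV} solved it in any dimension by means of the kinetic formulation of \cite{LPT}. They introduce generalized, {\it i.e.} measure-valued, solutions and prove that these are unique and reduce to functions. Existence and the convergence of the parabolic approximation follow. In \cite{DV}, $u_0$ is bounded, $A$ is $C^2$ with derivatives of polynomial growth, and $g$ is Lipschitz continuous in $x$, with a modulus $o(|\xi-\zeta|^{1/2})$ in $\xi$.

Other approaches and extensions are found in \cite{BVW,CDK,CP,DHV,DoV}. Three works are closest to ours. Karlsen and Storr{\o}sten \cite{KS} obtain uniqueness and reduction for coefficients that are Lipschitz continuous in $\xi$ and $C^\alpha$ in $x$ with $\alpha>1/2$. Gess and Hofmanov\'a \cite{GH} develop the $L^1$ theory without growth conditions on the flux, for regular coefficients. For porous media equations, Dareiotis, Gerencs\'er and Gess \cite{DGG} treat coefficients that are either H\"older continuous in both variables with exponents above $1/2$, or $1/2$-H\"older in $\xi$ and independent of $x$. We know of no uniqueness result for \eqref{SCL}, with a general flux, below the exponent $1/2$ in $x$.
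\medskip

We prove two results. The first is that uniqueness, reduction, $L^1$-contraction, existence and convergence of the parabolic approximation hold under \eqref{H1}--\eqref{H3} (Theorems~\ref{th:U} and \ref{th:E}). The second is that $1/4$ cannot be lowered. For $N\geq2$ there are a quadratic flux and an additive noise, of class $C^\alpha$ for all $\alpha<1/4$, for which generalized solutions starting from $0$ are not unique and need not be functions (Theorem~\ref{th:C}). This second result is about generalized solutions. It does not decide whether uniqueness persists below $1/4$ among solutions that are functions. We also leave open the optimality for $N=1$, and the case where the $o$ in \eqref{quarter} is a $O$.
\medskip

The exponent $1/2$ comes from the doubling of variables. At scale $\eps$ in $x$ and $\delta$ in $\xi$, the noise produces an error $\eps^{2\alpha}/\delta$, and the error due to the flux is usually bounded by $\delta/\eps$. We show that, with an even kernel, the latter is at most of order $\omega_R^A(\delta)/\eps$, hence $\delta^2/\eps$ for a smooth flux. Even approximations of the Kruzhkov entropies are standard, and are combined with $BV$ bounds in \cite{CDK}; our estimate uses no regularity of the solutions. The rest of the proof follows the scheme of \cite{DV}, with a truncation in $\xi$ as in \cite{GH} and the kernels of Yamada and Watanabe \cite{YW}.

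The counterexample requires a different method. We show that a rough noise can keep two solutions of the Burgers equation close to each other on a large set, even though opposite sources push them apart. If the sources act only on that set, they cancel in the kinetic equation for the average of the two kinetic functions. The analysis uses action minimizers. Their contraction by random forcing at a fixed scale goes back to \cite{EKMS}, see also \cite{BK}. Letting different scales act at different times, and turning time into a space variable, are familiar devices for linear transport equations, see for instance \cite{Dep,CHR}.
\medskip

Solutions are defined in Section~\ref{sec:def}. Uniqueness and reduction are proved in Section~\ref{sec:U}, and existence in Section~\ref{sec:E}. Section~\ref{sec:C} contains the counterexample.

\section{Kinetic solutions}\label{sec:def}

\subsection{Definitions}

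\begin{definition}[Kinetic measure]
A kinetic measure is a random non-negative Radon measure $m$ on $\T^N\times[0,T]\times\R$ such that $m(\mathbf 1_{[0,t]}\phi)$ is $\F_t$-measurable for all $t$ and all continuous compactly supported $\phi$, and
\begin{equation}\label{minfty}
\lim_{R\to+\infty}R^{-1}\,\E\, m(\{|\xi|\leq R\})=0.
\end{equation}
\end{definition}

\begin{definition}[Kinetic function]
A kinetic function is a function of the form $f(x,t,\xi)=\nu_{x,t}((\xi,+\infty))$, where the $\nu_{x,t}$ are random probability measures on $\R$, jointly measurable and predictable in $(\omega,t)$, with
\begin{equation}\label{nuinfty}
\E\int_0^T\!\!\int_{\T^N}\!\int_\R|\xi|\,d\nu_{x,t}(\xi)dxdt<+\infty.
\end{equation}
It is an equilibrium if $f=\mathbf 1_{u>\xi}$ a.e.\ for some function $u(\omega,x,t)$.
\end{definition}

We write $\bar f=1-f$, and $\<\cdot,\cdot\>$ for the integral of a product over $\T^N\times\R$. The derivative $a=A'$ may be a distribution. Integrals of smooth functions against $a(\xi)d\xi$ over intervals are then Stieltjes integrals, defined by an integration by parts, and
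$$
\<f(t),a\cdot\nabla\varphi\>:=\int_{\T^N}\int_\R\left(\int_{-\infty}^\xi\nabla_x\varphi(x,\zeta)\cdot dA(\zeta)\right)d\nu_{x,t}(\xi)dx.
$$

\begin{definition}[Generalized solution, solution]\label{def:sol}
Let $u_0\in L^1(\T^N)$ and $f_0=\mathbf 1_{u_0>\xi}$. A kinetic function $f$ is a generalized solution to \eqref{SCL} with initial datum $u_0$ if there is a kinetic measure $m$ such that, for all $\varphi\in C_c^\infty(\T^N\times\R)$, for a.e.\ $(\omega,t)$,
\begin{multline}\label{kin}
\<f(t),\varphi\>=\<f_0,\varphi\>+\int_0^t\<f(s),a\cdot\nabla\varphi\>ds
+\sum_{k\geq1}\int_0^t\!\!\int_{\T^N}\!\int_\R g_k\varphi\,d\nu_{x,s}dx\,d\beta_k(s)\\
+\frac12\int_0^t\!\!\int_{\T^N}\!\int_\R|g|^2\partial_\xi\varphi\,d\nu_{x,s}dxds-m(\mathbf 1_{[0,t]}\partial_\xi\varphi).
\end{multline}
A function $u$ is a solution if $\mathbf 1_{u>\xi}$ is a generalized solution.
\end{definition}

Equation \eqref{kin} is the time-integrated form of the equation used in \cite{DV}. In that paper the data are bounded, and \eqref{minfty}, \eqref{nuinfty} are strengthened to the finiteness of $m$ and to bounds on all moments. For bounded data, the solutions we construct, including those of Section~\ref{sec:C}, satisfy these stronger requirements:
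\begin{equation}\label{strong}
\E\,m(1)<+\infty,\qquad\E\esssup_{t\in[0,T]}\int_{\T^N}\!\int_\R|\xi|^qd\nu_{x,t}(\xi)dx<+\infty\quad\mbox{for all }q\geq1.
\end{equation}

\subsection{Limits of approximate solutions}

The next statement is a variant of the compactness arguments of \cite{DV,DoV}. It is proved in the appendix and does not use \eqref{H3}.

\begin{proposition}[Compactness]\label{prop:comp}
Assume \eqref{H1}--\eqref{H2}. Let $f_n$ be kinetic functions, $\nu^n=-\partial_\xi f_n$, and let $m_n$ be kinetic measures such that
\begin{equation}\label{unif}
\lim_{R\to+\infty}\sup_n\E\left[\int_0^T\!\!\int_{\T^N}\!\int_{|\xi|\geq R}|\xi|d\nu^n_{x,t}dxdt+\frac{m_n(\{|\xi|\leq R\})}{R}\right]=0.
\end{equation}
Suppose that, for each $\varphi$, the pair $(f_n,m_n)$ satisfies \eqref{kin} up to an error tending to $0$ in $L^1(\Omega\times(0,T))$. Then a subsequence of $(f_n)$ converges in $L^\infty$ weak-$*$ to a generalized solution with initial datum $u_0$, whose kinetic measure satisfies $\E\,m(1)\leq\sup_n\E\,m_n(1)$.
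\end{proposition}

\subsection{One-sided limits in time}\label{sec:lim}

Let $f$ be a generalized solution, and let $X_\varphi(t)$ be the right-hand side of \eqref{kin}, with $X_\varphi(0-)=\<f_0,\varphi\>$. This process is the sum of a continuous square-integrable martingale and of a c\`adl\`ag process of integrable variation. Apply \eqref{kin} to a countable set of test functions dense in $L^1(\T^N\times\R)$. Since $0\leq f\leq1$, we see that, almost surely, $f$ has essential one-sided weak-$*$ limits $f(t\pm)$ at all times. We set $f(0-)=f_0$. These limits take values in $[0,1]$, are non-increasing in $\xi$, and equal $f(t)$ for a.e.\ $t$. For each $\varphi$ we have, almost surely, $X_\varphi(t\pm)=\<f(t\pm),\varphi\>$ for all $t\in[0,T)$. We write $\nu_{x,t\pm}=-\partial_\xi f(x,t\pm,\cdot)\geq0$.

\section{Comparison and uniqueness}\label{sec:U}

\subsection{Doubling of variables}

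Let $\psi$ be a smooth \emph{even} probability density supported in $[-1,1]$, and let $\psi_\delta(z)=\delta^{-1}\psi(z/\delta)$, $0<\delta\leq1$. Let $\rho_\eps\geq0$ be a standard mollifier on $\T^N$, supported in $\{|x|\leq\eps\}$, with $\|\nabla\rho_\eps\|_{L^1}\leq C_N/\eps$.

\begin{lemma}[Cancellation in the flux]\label{lem:flux}
Let $\theta\in C^\infty(\R)$ be supported in $[-R,R]$, with $|\theta|,|\theta'|\leq1$. For $u,v\in\R$, set
$$
Q(u,v)=\int_{-\infty}^u\int_v^{+\infty}(a(\xi)-a(\zeta))\,\psi_\delta(\xi-\zeta)\,\theta\Big(\frac{\xi+\zeta}2\Big)d\zeta d\xi.
$$
Then $|Q(u,v)|\leq4\,\omega_R^A(\delta)$.
\end{lemma}

{\bf Proof:} Both sides are continuous under locally uniform convergence of $A$, so we may assume that $A$ is smooth. Put $z=\xi-\zeta$, $s=(\xi+\zeta)/2$ and
$$
\Lambda_z(s)=A(s+z/2)-A(s-z/2),\qquad S_z=\{s:\ v+z/2<s<u-z/2\}.
$$
Since $\Lambda_{-z}=-\Lambda_z$ and $\psi$ is even,
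$$
Q(u,v)=\int_{-\delta}^\delta\psi_\delta(z)\int_{S_z}\theta\Lambda_z'\,dsdz=-\int_0^\delta\psi_\delta(z)\int_{S_{-z}\setminus S_z}\theta\Lambda_z'\,dsdz.
$$
For $z>0$, the set $(S_{-z}\setminus S_z)\cap[-R,R]$ is a disjoint union of at most two intervals of length at most $z$. This remains true when $S_z$ is empty, because then $|S_{-z}|\leq2z$. For $s,s'$ in one of these intervals,
$$
\Lambda_z(s)-\Lambda_z(s')=\big[A(s+\tfrac z2)+A(s'-\tfrac z2)\big]-\big[A(s-\tfrac z2)+A(s'+\tfrac z2)\big].
$$
In each bracket the two points are symmetric about $(s+s')/2$, at distance at most $z$ from it. Hence $|\Lambda_z(s)-\Lambda_z(s')|\leq2\omega_R^A(\delta)$. After an integration by parts, the integral of $\theta\Lambda_z'$ over the interval is bounded by $2(1+\delta)\omega^A_R(\delta)$. We conclude with $\int_0^\delta\psi_\delta=1/2$. \qed
\medskip

For $R\geq1$, fix a smooth $\theta_R\colon\R\to[0,1]$ equal to $1$ on $[-2R,2R]$, supported in $[-4R,4R]$, with $|\theta_R'|\leq1/R$. Set
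\begin{equation}\label{Psi}
\Psi(x,\xi,y,\zeta)=\rho_\eps(x-y)\psi_\delta(\xi-\zeta)\theta_R\Big(\frac{\xi+\zeta}2\Big).
\end{equation}
Below, $f_1$ is a function of $(x,\xi)$, $f_2$ is a function of $(y,\zeta)$, and $\<\<\cdot,\cdot\>\>$ is the integral in these four variables.

\begin{proposition}\label{prop:double}
Assume \eqref{H1}--\eqref{H2}, and let $f_1,f_2$ be generalized solutions to \eqref{SCL}. For a.e.\ $t$,
\begin{multline}\label{double}
\E\<\<f_1(t)\bar f_2(t),\Psi\>\>\leq\<\<f_{1,0}\bar f_{2,0},\Psi\>\>+4C_NT\frac{\omega_{5R}^A(\delta)}\eps+T\|\psi\|_\infty\frac{\omega_{5R}^g(\eps)}\delta\\
+TD_{5R}\sup_z|z\psi(z)|+r_R,
\end{multline}
where $r_R$ does not depend on $t,\eps,\delta,\psi$ and tends to $0$ as $R\to+\infty$.
\end{proposition}

{\bf Proof:} Suppose first that $\Psi=\varphi_1(x,\xi)\varphi_2(y,\zeta)$ with $\varphi_i\in C_c^\infty$. As in \cite{DV}, apply the product rule to the semimartingales $\<f_1(t+),\varphi_1\>$ and $\<\bar f_2(t+),\varphi_2\>$ of Section~\ref{sec:lim}. The stochastic integrals have bounded integrands, hence mean zero. With
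$$
K_1(x,s,\xi)=\int\partial_\xi\Psi\,\bar f_2(s+)\,dyd\zeta,\qquad K_2(y,s,\zeta)=-\int\partial_\zeta\Psi\,f_1(s-)\,dxd\xi,
$$
we obtain
\begin{equation}\label{product}
\E\<\<f_1(t+)\bar f_2(t+),\Psi\>\>=\<\<f_{1,0}\bar f_{2,0},\Psi\>\>+\mathrm I_A+\mathrm I_g+\mathrm I_m,
\end{equation}
where
\begin{align*}
\mathrm I_A&=\E\int_0^t\<\<f_1\bar f_2,(a(\xi)\cdot\nabla_x+a(\zeta)\cdot\nabla_y)\Psi\>\>ds,\\
\mathrm I_g&=\frac12\sum_{i=1,2}\E\int_0^t\!\!\int K_i|g|^2d\nu^i_{x,s}dxds
-\E\int_0^t\!\!\int\Psi\,g(x,\xi)\cdot g(y,\zeta)\,d\nu^1_{x,s}d\nu^2_{y,s}dxdyds,\\
\mathrm I_m&=-\sum_{i=1,2}\E\,m_i(\mathbf 1_{[0,t]}K_i).
\end{align*}
The use of $s+$ in $K_1$ and of $s-$ in $K_2$ accounts for the common jumps. Each term is continuous for the $C^2$ norm on functions $\Psi$ supported in a given compact set. By density, \eqref{product} holds for the function \eqref{Psi}.

For this function $\nabla_y\Psi=-\nabla_x\Psi$, so Lemma~\ref{lem:flux} gives
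$$
\mathrm I_A=\E\int_0^t\!\!\int\nabla\rho_\eps(x-y)\cdot Q(u,v)\,d\nu^1_{x,s}(u)d\nu^2_{y,s}(v)dxdyds\leq4C_NT\frac{\omega^A_{5R}(\delta)}\eps.
$$
Next, $(\partial_\xi+\partial_\zeta)\Psi=\rho_\eps\psi_\delta\theta_R'$ is supported in $\{R\leq|\xi|,|\zeta|\leq5R\}$. Integrating by parts, we find
$$
K_1=\int\Psi\,d\nu^2_{y,s+}(\zeta)dy+K_1',\qquad K_2=\int\Psi\,d\nu^1_{x,s-}(\xi)dx+K_2',
$$
with $|K_i'(\cdot,\cdot,\xi)|\leq R^{-1}\mathbf 1_{R\leq|\xi|\leq5R}$. The first terms are non-negative, so their contribution to $\mathrm I_m$ is non-positive. In $\mathrm I_g$ they complete a square. Thus
$$
\mathrm I_g+\mathrm I_m\leq\frac12\E\int_0^t\!\!\int\Psi\,|g(x,\xi)-g(y,\zeta)|^2d\nu^1_{x,s}d\nu^2_{y,s}dxdyds+r_R,
$$
where, by \eqref{H1}, we may take
$$
r_R=\sum_{i=1,2}\E\left[\frac{m_i(\{|\xi|\leq5R\})}R+5D_0\int_0^T\!\!\int_{\T^N}\!\int_{|\xi|\geq R}|\xi|d\nu^i_{x,s}dxds\right].
$$
This tends to $0$ by \eqref{minfty} and \eqref{nuinfty}. Finally, on the support of $\Psi$,
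$$
\tfrac12|g(x,\xi)-g(y,\zeta)|^2\leq\sup_{|\xi'|\leq5R}|g(x,\xi')-g(y,\xi')|^2+D_{5R}|\xi-\zeta|.
$$
The bounds $\psi_\delta\leq\|\psi\|_\infty/\delta$ and $|\xi-\zeta|\psi_\delta(\xi-\zeta)\leq\sup_z|z\psi(z)|$ now give \eqref{double}. \qed

\subsection{Uniqueness and reduction}

\begin{theorem}[Uniqueness, reduction]\label{th:U}
Assume \eqref{H1}--\eqref{H3}. Every generalized solution to \eqref{SCL} with initial datum $u_0\in L^1(\T^N)$ is an equilibrium. If $u_1,u_2$ are solutions with initial data $u_{1,0},u_{2,0}$, then for a.e.\ $t$
\begin{equation}\label{contraction}
\E\|(u_1(t)-u_2(t))^+\|_{L^1(\T^N)}\leq\|(u_{1,0}-u_{2,0})^+\|_{L^1(\T^N)}.
\end{equation}
In particular, there is at most one generalized solution for each initial datum.
\end{theorem}

{\bf Proof:} Average \eqref{double} over a set of times $B$ of positive measure. With $R$ and $\psi$ fixed, let $(\eps,\delta)\to(0,0)$ along a sequence given by \eqref{H3} for $5R$. Translations are continuous in $L^1_{\rm loc}$, so
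$$
\frac1{|B|}\int_B\E\<f_1(t)\bar f_2(t),\theta_R\>dt\leq\|(u_{1,0}-u_{2,0})^+\|_{L^1}+TD_{5R}\sup_z|z\psi(z)|+r_R.
$$
Since $1/|z|$ is not integrable at $0$, we can choose $\psi$ with $\sup|z\psi(z)|$ as small as we wish, and this term can be removed. Letting $R\to+\infty$, we deduce that for a.e.\ $t$
$$
\E\int_{\T^N}\int_\R f_1(t)\bar f_2(t)\,d\xi dx\leq\|(u_{1,0}-u_{2,0})^+\|_{L^1}.
$$
For $f_1=f_2=f$ this gives $f\in\{0,1\}$ a.e. Hence $\nu_{x,t}$ is the Dirac mass at $u(x,t)=\int\xi\,d\nu_{x,t}(\xi)$. For $f_i=\mathbf 1_{u_i>\xi}$ it is \eqref{contraction}. \qed

\section{Existence}\label{sec:E}

\subsection{The parabolic approximation}

For $\eta>0$, consider
\begin{equation}\label{visc}
du^\eta+\div(A^\eta(u^\eta))dt=\eta\Delta u^\eta dt+\sum_kg_k^\eta(x,u^\eta)d\beta_k,\qquad u^\eta(0)=u_0^\eta.
\end{equation}
The data are smooth, $A^\eta$ has derivatives of polynomial growth, and $g^\eta$ has compact support and finitely many non-zero components. We require that $g^\eta$ satisfy \eqref{H1} with a constant independent of $\eta$ and that, for all $R$, as $\eta\to0$,
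\begin{equation}\label{approx}
\|u_0^\eta-u_0\|_{L^1}+\sup_{|\xi|\leq R}|A^\eta-A|+\int_{\T^N}\sup_{|\xi|\leq R}|g^\eta-g|^2dx\to0.
\end{equation}
Truncation and convolution provide such data, because $x\mapsto g(x,\cdot)$ belongs to $L^2(\T^N;C([-R,R];\ell^2))$.

We use the following facts from \cite[Section~4.1]{DV}. Problem \eqref{visc} has a unique solution, to which It\^o's formula applies. The function $f^\eta=\mathbf 1_{u^\eta>\xi}$ satisfies \eqref{kin} for the data $A^\eta,g^\eta,u_0^\eta$, with $m^\eta=\eta|\nabla u^\eta|^2\delta_{u^\eta=\xi}$ and with the additional term $\eta\int_0^t\<f^\eta,\Delta\varphi\>ds$. For $q\geq2$,
\begin{equation}\label{Lq}
\E\sup_{t\leq T}\|u^\eta(t)\|_{L^q}^q+\E\,m^\eta(1)\leq C,
\end{equation}
where $C$ depends only on $q$, $T$, the constant in \eqref{H1} and a bound on $\|u_0^\eta\|_{L^q}$.

\begin{theorem}[Existence, convergence of the parabolic approximation]\label{th:E}
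Assume \eqref{H1}--\eqref{H3} and let $u_0\in L^1(\T^N)$. Then \eqref{SCL} has a unique solution $u$ with initial datum $u_0$, and $u^\eta\to u$ in $L^1(\Omega\times\T^N\times(0,T))$. If $u_0\in L^\infty(\T^N)$, then \eqref{strong} holds; if moreover $(u_0^\eta)$ is bounded in $L^\infty$, the convergence holds in $L^q$ for all $q<+\infty$.
\end{theorem}

\subsection{A priori estimates}

Let $\Theta_R(\xi)=(R^2+\xi^2)^{1/2}-R$. One checks that
$$
\Theta_R\leq\min(|\xi|,\xi^2/R),\qquad(1+\xi^2)\Theta_R''\leq R^{-1}+2\Theta_R.
$$
It\^o's formula for $\int\Theta_R(u^\eta)dx$, \eqref{H1} and Gronwall's lemma give
$$
\sup_{t\leq T}\E\int_{\T^N}\Theta_R(u^\eta(t))dx+\E\,m^\eta(\Theta_R'')\leq C\left(\frac1R+\int_{\T^N}\Theta_R(u_0^\eta)dx\right),
$$
with $C$ independent of $\eta$ and $R$. Let $\eta_n\to0$. The sequence $(u_0^{\eta_n})$ is uniformly integrable, so the right-hand side tends to $0$ as $R\to+\infty$, uniformly in $n$. We have $\Theta_R\geq|\xi|/3$ for $|\xi|\geq R$, and $\Theta_R''\geq1/(3R)$ for $|\xi|\leq R$. Therefore $(f^{\eta_n},m^{\eta_n})$ satisfies \eqref{unif}.

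\subsection{Conclusion: proof of Theorem~\ref{th:E}}

By \eqref{approx} and It\^o's isometry, $(f^{\eta_n},m^{\eta_n})$ satisfies \eqref{kin} for the data $A,g,u_0$ up to an error that tends to $0$ in $L^2(\Omega\times(0,T))$. By Proposition~\ref{prop:comp}, a subsequence converges weakly-$*$ to a generalized solution $f$. By Theorem~\ref{th:U}, $f=\mathbf 1_{u>\xi}$, where $u$ is the unique solution.

The functions $f^\eta$ and $f$ take values in $\{0,1\}$, so $|f^\eta-f|=f+(1-2f)f^\eta$. Along the subsequence, this tends weakly-$*$ to $0$. Integrating over $|\xi|\leq R$, we see that the truncations of $u^{\eta_n}$ at $\pm R$ converge in $L^1$ to that of $u$. With \eqref{unif}, this gives $u^{\eta_n}\to u$ in $L^1$. The limit is unique, so the whole family converges. The assertions on bounded data follow from \eqref{Lq}, Fatou's lemma and interpolation. \qed

\section{Optimality of the exponent $1/4$}\label{sec:C}

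\begin{theorem}[Failure of uniqueness and reduction]\label{th:C}
Let $N=2$, $T=1$, $A(u)=(u^2/2,u)$ and $u_0=0$. There is a function $g=(g_1,g_2)\colon\T^2\to\R^2$, of class $C^\alpha$ for every $\alpha<1/4$, such that \eqref{SCL} with the additive noise $g_1d\beta_1+g_2d\beta_2$ has two distinct generalized solutions satisfying \eqref{strong}. At least one of them is not an equilibrium.
\end{theorem}

The same holds for $N>2$, by adding variables on which nothing depends. Along $x_2=z+t$, the equation is a Burgers equation in $x_1$ with noise coefficient $g(x_1,z+t)$. The dependence of $g$ on $x_2$ therefore prescribes a schedule in time.

The following heuristics explain the choice of parameters. A strong impulse of period $\eps$, followed by a free evolution of duration $\tau$, gives two solutions the same sawtooth profile of height $\delta=\eps/\tau$, except for the position of the shocks. This hides the effect of a source of size one if $\tau\ll\delta$. The noise that produces the impulse has amplitude about $\delta/\sqrt\tau$. When $\tau$ is close to $\delta$, this amplitude is close to $\eps^{1/4}$.

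\subsection{The noise}

Set
$$
\delta_n=2^{-n^2},\quad\tau_n=2^{-13n}\delta_n,\quad\eps_n=\delta_n\tau_n,\quad\sigma_n=2^{-27n}\tau_n,\quad\lambda_n=2^{-11n}\delta_n.
$$
We only use $n\geq n_0$, where $n_0$ is an absolute constant, large enough for the numerical inequalities below to hold.

We define nested intervals, called \emph{blocks}. There is one block of level $n_0$, namely $[\frac12,\frac12+4\tau_{n_0})$. A block $[r,r+4\tau_n)$ of level $n$ has four parts:
\begin{itemize}
\item the \emph{first rest} $(r,r+\tau_n)$;
\item the \emph{kick} $(r+\tau_n,r+\tau_n+\sigma_n)$;
\item the \emph{second rest} $(r+\tau_n+\sigma_n,r+3\tau_n)$;
\item the last quarter $[r+3\tau_n,r+4\tau_n)$, which is divided into blocks of level $n+1$. Their number is $\tau_n/(4\tau_{n+1})=\lambda_n/\lambda_{n+1}$.
\end{itemize}
Thus a block of level $n$ contains $\lambda_n/\lambda_J$ blocks of level $J\geq n$.

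Let $\chi\in C_c^\infty((0,1);[0,1])$ be equal to $1$ on $[\frac14,\frac34]$. Let $\chi_n(x_2)$ be the sum of $\chi((x_2-s)/\sigma_n)$ over the kicks $(s,s+\sigma_n)$ of level $n$, extended with period $1$. Define
\begin{equation}\label{noise}
g(x)=\sum_{n\geq n_0}b_n\chi_n(x_2)\Big(\cos\frac{2\pi x_1}{\eps_n},\sin\frac{2\pi x_1}{\eps_n}\Big),\qquad b_n=\frac{2^{12n}\delta_n}{\sqrt{\sigma_n}}=2^{32n-n^2/2}.
\end{equation}
Since $\sigma_n\geq\eps_n$, the $n$-th term has $C^\alpha$ norm at most
$$
Cb_n\eps_n^{-\alpha}=C\,2^{(2\alpha-1/2)n^2+(32+13\alpha)n}.
$$
Hence $g\in C^\alpha$ for all $\alpha<1/4$. We denote by $g^J$ the sum over $n\leq J$.

\subsection{Approximate solutions}\label{sec:scheme}

We use a splitting scheme, as in \cite{HR}, and add a coupling step. Let $S(t)$ be the entropy semigroup of $\partial_tu+\div A(u)=0$. Recall from \cite{LPT} that, for bounded data, $\mathbf 1_{S(t)u>\xi}$ satisfies \eqref{kin} with $g=0$, and that the mass of the kinetic measure is the decrease of $\frac12\|S(t)u\|_{L^2}^2$.

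Fix $J\geq n_0$ and $\kappa\in\{0,1\}$. Let $\beta=(\beta_1,\beta_2)$, $\Delta=\sigma_J/2$ and $t_j=j\Delta$. Starting from $u_\pm(0)=0$, define, for $t\in[t_j,t_{j+1})$,
\begin{align}
u_\pm(t)&=u_\pm(t_j)+g^J\cdot(\beta(t)-\beta(t_j)),\label{stepa}\\
\hat u_\pm(t)&=S(t-t_j)u_\pm(t_{j+1}-),\label{stepb}\\
u_\pm(t_{j+1})&=\hat u_\pm(t_{j+1}-)\pm p_{j+1}.\label{stepc}
\end{align}
The source $p_j(x)$ equals $\kappa\lambda_J$ if the following three conditions hold, and $0$ otherwise:
\begin{itemize}
\item $x_2-t_j\in Z:=(\frac14,\frac12)$ modulo $1$;
\item $x_2\in[e-\Delta,e)$ modulo $1$, for the right endpoint $e$ of some block of level $J$;
\item $|\hat u_+(x,t_j-)-\hat u_-(x,t_j-)|\leq\delta_J$.
\end{itemize}
The processes $u_\pm$ are adapted and $\eps_{n_0}$-periodic in $x_1$. For every $z$,
\begin{equation}\label{total}
\sum_j\|p_j(\cdot,z+t_j)\|_{L^\infty(\T)}\leq\lambda_{n_0}\leq1.
\end{equation}

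\begin{lemma}[Consistency]\label{lem:cons}
As $J\to+\infty$, a subsequence of $f^J=\frac12(\mathbf 1_{u_+>\xi}+\mathbf 1_{u_->\xi})$ converges weakly-$*$ to a generalized solution with initial datum $0$, which satisfies \eqref{strong}.
\end{lemma}

{\bf Proof:} If $|v_+-v_-|\leq\delta_J$, $0\leq p\leq\delta_J$ and $\Theta\in C^2(\R)$, then
\begin{equation}\label{cancel}
|\Theta(v_++p)+\Theta(v_--p)-\Theta(v_+)-\Theta(v_-)|\leq2\delta_J\,p\sup_{|\xi-v_+|\leq1}|\Theta''(\xi)|.
\end{equation}
For $q\geq2$ and $t\in[t_j,t_{j+1})$, let $M_z(t)=\sum_\pm\int_\T|u_\pm(x_1,z+t_j,t)|^qdx_1$. Step \eqref{stepb} does not increase $M_z$. By \eqref{total} and \eqref{cancel}, the steps \eqref{stepc} up to time $t$ add at most $C_q\delta_J(1+\sup_{s\leq t}M_z(s))$, which can be absorbed for large $J$. It\^o's formula for \eqref{stepa}, the Burkholder-Davis-Gundy inequality and Gronwall's lemma then bound $\E\sup_tM_z(t)$ uniformly in $J$ and $z$. Hence
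\begin{equation}\label{LqJ}
\sup_J\E\sup_{t\leq1}\|u_\pm(t)\|_{L^q}^q<+\infty.
\end{equation}
Let $m_\pm$ be the measure that places at time $t_{j+1}$ the kinetic measure of the $j$-th step \eqref{stepb}, integrated in time. It is adapted. The same computation with $q=2$ bounds $\E\,m_\pm(1)$ uniformly in $J$. Thus $f^J$ and $m^J=\frac12(m_++m_-)$ satisfy \eqref{unif}.

We now add up the increments of $\<f^J,\varphi\>$. By It\^o's formula, the steps \eqref{stepa} give the two noise terms of \eqref{kin}, with $g^J$ in place of $g$; and $g^J\to g$ uniformly. By \eqref{total} and \eqref{cancel} with $\Theta'=\varphi(x,\cdot)$, the steps \eqref{stepc} contribute at most $\delta_J\|\partial_\xi\varphi\|_\infty$. The steps \eqref{stepb} give
$$
\int_0^t\<\hat f^J(s),a\cdot\nabla\varphi\>ds-m^J(\mathbf 1_{[0,t]}\partial_\xi\varphi)+O(\Delta),
$$
where $\hat f^J$ is built from $\hat u_\pm$. For $s\in[t_j,t_{j+1})$, compare both $\hat f^J(s)$ and $f^J(s)$ with $f^J(t_{j+1}-)$. Using the kinetic formulation of \eqref{stepb} with the test function $a\cdot\nabla\varphi$, we get
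$$
|\<\hat f^J(s)-f^J(s),a\cdot\nabla\varphi\>|\leq C_\varphi\big(\Delta+m^J(\{t=t_{j+1}\})+|\beta(t_{j+1})-\beta(s)|\big).
$$
The integral of the right-hand side over $\Omega\times(0,1)$ is $O(\sqrt\Delta)$. So Proposition~\ref{prop:comp} applies. The moment bounds in \eqref{strong} follow from \eqref{LqJ}: the functional $X\mapsto\E\esssup_t|X|$ is convex and lower semicontinuous on $L^1(\Omega\times(0,1))$, hence weakly lower semicontinuous. \qed

\subsection{Coalescence of minimizers}

We must show that the source is active often enough. Fix $\kappa=1$ and $z\in Z$. In this subsection $x$ stands for $x_1$, and the blocks of levels $n_0,\dots,J$ are translated by $-z$. They become time intervals contained in $(0,\frac12)$.

The functions $U_\pm(x,t)=\hat u_\pm(x,z+t,t)$ are entropy solutions of the Burgers equation between the times $t_j$. At time $t_j$ they receive the impulse $F_j'\pm P_j'$, where
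$$
F_j'=g^J(\cdot,z+t_j)\cdot(\beta(t_{j+1})-\beta(t_j)),\qquad P_j'=p_j(\cdot,z+t_j),\qquad F_j(0)=P_j(0)=0.
$$
These potentials have the following properties.
\begin{itemize}
\item $F_j=0$ unless $t_j$ lies in a kick. If that kick has level $n$ or more, $F_j$ is $\eps_n$-periodic.
\item $P_j=0$ unless $t_j$ is the last grid point of a block of level $J$. We call such a $t_j$ a \emph{source time}. Over a block of level $n$, the Lipschitz constants of the $P_j$ add up to at most $\lambda_n$.
\end{itemize}

\begin{proposition}[Coalescence]\label{prop:coal}
For every $J\geq n_0$, $z\in Z$ and every source time $t$,
$$
\E\big|\{x\in\T:\ |U_+(x,t-)-U_-(x,t-)|\leq\delta_J\}\big|\geq\tfrac12.
$$
\end{proposition}

{\bf Proof:} For a Lipschitz path $\gamma$ with values in $\R$, set
$$
\A_\pm^{s,s'}(\gamma)=\frac12\int_s^{s'}\dot\gamma^2dr+\sum_{s\leq t_j<s'}(F_j\pm P_j)(\gamma(t_j)),\qquad h_\pm(x,s)=\min_{\gamma(s)=x}\A_\pm^{0,s}(\gamma).
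$$
By the Hopf-Lax formula \cite[Sections 3.3--3.4]{Evans}, applied on each step, $\partial_xh_\pm(\cdot,s)=U_\pm(\cdot,s-)$. For a.e.\ $x$, this derivative is the final velocity of any minimizer. Minimizers are affine between impulses. Their velocity jumps by $F_j'(\gamma(t_j))$ at a time $t_j$ in a kick, and by at most $\lambda_J$ at a source time.

Fix the source time $t$. Let $I_n$ be the block of level $n$ containing $t$, and let $s_n$ be the beginning of its kick, so that $t-s_n\leq3\tau_n$. We only consider blocks that begin before $t$; their rests end before $t$. In Steps 1--3, $\gamma$ is a minimizer for $h_+(x,t)$ or for $h_-(x,t)$. Its velocities on the first and second rests of a block $I$ are denoted by $w_I$ and $v_I$.
\medskip

{\bf 1. Velocities on the rests.} Take two disjoint time intervals of length $\tau_n$ without impulses, on which $\gamma$ has velocities $v$ and $v'$. Suppose that the $F_j$ between them are $\eps_n$-periodic, and that the Lipschitz constants of the $P_j$ between them add up to $L$. Let $\phi$ increase linearly from $0$ to $1$ on the first interval, stay equal to $1$, and return linearly to $0$ on the second. Replacing $\gamma$ by $\gamma\pm\eps_n\phi$ does not change the terms $F_j$. By minimality,
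$$
0\leq\pm\eps_n(v-v')+\eps_n^2/\tau_n+L\eps_n,
$$
that is, $|v-v'|\leq\delta_n+L$. Consequently, if $I$ has level $n$ and $I'\subset I$ has level $n+1$,
\begin{equation}\label{rests}
|v_I-w_I|\leq\delta_n,\qquad|v_{I'}-v_I|\leq\delta_{n+1}+\lambda_n\leq2\delta_{n+1}.
\end{equation}
The initial point of $\gamma$ is free, so $w_{I_{n_0}}=0$. It follows that $|w_I|\leq1$ for all $I$.
\medskip

{\bf 2. Effect of a kick.} Let $I$ have level $n$ and kick $(s,s+\sigma_n)$. Put $W=\beta_1-\ii\beta_2$. For $c\in\delta_n\Z$ and $r\in[s,s+\sigma_n]$, define
$$
B_I^c(r)=\sum_{s<t_j\leq r}e^{2\pi\ii c(t_j-s)/\eps_n}\,b_n\chi_n(z+t_j)\,(W(t_{j+1})-W(t_j)).
$$
The real and imaginary parts are independent Gaussian random walks. They have the same final variance, which lies between $\frac122^{24n}\delta_n^2$ and $2^{24n}\delta_n^2$. We say that $c$ is \emph{weak} for $I$ if $|B_I^c(s+\sigma_n)|<2^{11n}\delta_n$. With $V_n=2^{13n}\delta_n$, we have
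\begin{equation}\label{gauss}
\P(c\mbox{ is weak for }I)\leq4^{-n},\qquad\P\big(\max_r|B_I^c(r)|>V_n\big)\leq4\exp(-4^{n-1}).
\end{equation}
Let $\Omega_0$ be the event that $\max|B_I^c|\leq V_n$ for all $n\leq J$, all $I$ of level $n$ and all $c\in\delta_n\Z\cap[-2,2]$. There are at most $5/(\tau_n\delta_n)$ pairs $(I,c)$ at level $n$, so $\P(\Omega_0)\geq3/4$.

Suppose that $\Omega_0$ holds and that $|c-w_I|\leq4\delta_n$. Let $V$ be the supremum of $|\dot\gamma-c|$ on the kick, and let $\Phi(r)=\exp\big(2\pi\ii(\gamma(r)-c(r-s))/\eps_n\big)$. Adding the jumps of the velocity, we find
$$
\dot\gamma(r+)-w_I={\rm Re}\int_{(s,r]}\Phi\,dB_I^c.
$$
An integration by parts gives
\begin{equation}\label{parts}
\big|\dot\gamma(r+)-w_I-{\rm Re}\big(\Phi(s)B_I^c(r)\big)\big|\leq2V_n\frac{2\pi\sigma_nV}{\eps_n}=4\pi2^{-14n}V.
\end{equation}
Hence $V\leq4\delta_n+V_n+V/2$, so $V\leq3V_n$ and
\begin{equation}\label{inkick}
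|\dot\gamma-v_I|\leq4V_n\quad\mbox{on the kick of }I.
\end{equation}
The right-hand side of \eqref{parts} is then at most $\delta_n$. Taking $r=s+\sigma_n$ and using \eqref{rests}, we obtain
$$
\big|{\rm Re}\big(e^{2\pi\ii\gamma(s)/\eps_n}B_I^c(s+\sigma_n)\big)\big|\leq2\delta_n.
$$
If $c$ is not weak for $I$, it follows that
\begin{equation}\label{gate}
{\rm dist}\big(\gamma(s),\,y_I^c+\tfrac{\eps_n}2\Z\big)\leq\tfrac122^{-11n}\eps_n,
\end{equation}
where $y_I^c$ depends only on the argument of $B_I^c(s+\sigma_n)$, and not on $\gamma$.
\medskip

{\bf 3. Minimizers are almost straight.} Suppose that $\Omega_0$ holds. By \eqref{rests}, \eqref{inkick} and $\lambda_J\leq\delta_{J+1}$, we have on $(s_n,t)$
$$
|\dot\gamma-v_{I_n}|\leq4\delta_{n+1}+\sum_{l=n}^J4V_l\,\mathbf 1_{\{\text{kicks of level }l\}}.
$$
The kicks of level $l$ in $I_n$ have total length at most $2^{-27l}\tau_n$. Integrating, we get
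\begin{equation}\label{straight}
|\gamma(r)-x+(t-r)v_{I_n}|\leq\eps_n/32,\qquad r\in[s_n,t].
\end{equation}

From now on, $\gamma_\pm$ are minimizers for $h_\pm(x,t)$, and $w_n^\pm$, $v_n^\pm$ are their velocities on the rests of $I_n$.
\medskip

{\bf 4. Weak kicks affect few endpoints.} Call $(k,k')\in\Z^2$ \emph{admissible} if there are $y\in[k\eps_n,(k+1)\eps_n)$ and $y'\in[k'\eps_n,(k'+1)\eps_n)$ such that
$$
h_-(y',s_n)=h_-(y,s_n-\tau_n)+\frac{|y'-y|^2}{2\tau_n}.
$$
For arbitrary $y,y'$ the inequality $\leq$ holds. Exchanging endpoints shows that two pairs realizing equality satisfy $(y_1-y_2)(y_1'-y_2')\geq0$. So there is at most one admissible pair for each value of $k+k'$. Admissibility is invariant under the shift by $(1/\eps_n,1/\eps_n)$. Modulo this shift, there are thus at most $2/\eps_n$ admissible pairs.

To a pair we attach the velocity $c=(k'-k)\delta_n$ and the closed interval of $\T$ with centre $k'\eps_n+c(t-s_n)$ and radius $8\eps_n$. Let $X_n$ be the union of these intervals over the admissible pairs whose velocity is weak for $I_n$. Admissibility depends only on the Brownian increments preceding the kick, so it is independent of the $B_{I_n}^c$. By \eqref{gauss},
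\begin{equation}\label{Xn}
\E|X_n|\leq32\cdot4^{-n}.
\end{equation}
The points $y=\gamma_-(s_n-\tau_n)$ and $y'=\gamma_-(s_n)$ define an admissible pair, with $|c-w_n^-|\leq\delta_n$. On $\Omega_0$, its interval contains $x$, by \eqref{rests} and \eqref{straight}. Therefore, if $\Omega_0$ holds and $x\notin X_n$, there is $c\in\delta_n\Z$, not weak for $I_n$, with $|c-w_n^-|\leq\delta_n$.
\medskip

{\bf 5. A small excess gives close velocities.} Define the excess of $\gamma_+$ in the problem solved by $\gamma_-$:
$$
\mathcal E_n=h_-(\gamma_+(s_n),s_n)+\A_-^{s_n,t}(\gamma_+)-h_-(x,t).
$$
By dynamic programming, $0\leq\mathcal E_{n+1}\leq\mathcal E_n$. Set $e_n=2^{-n/2}\delta_n\eps_{n+1}$, and write $\ell=\eps_{n+1}$ and $h=h_-(\cdot,t)$.

Let $\phi$ increase linearly from $0$ to $1$ on a subinterval of length $\tau_n$ of the second rest of $I_n$, and stay equal to $1$ until time $t$. The $F_j$ acting between that rest and $t$ are $\ell$-periodic. Using $\gamma_+\pm\ell\phi$ and $\gamma_-\pm\ell\phi$ as competitors on $[s_n,t]$, we get
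\begin{align*}
h(x\pm\ell)&\leq h(x)\pm\ell v_n^++\frac{\ell^2}{2\tau_n}+\lambda_n\ell+\mathcal E_n,\\
h(x\pm\ell)&\leq h(x)\pm\ell v_n^-+\frac{\ell^2}{2\tau_n}+\lambda_n\ell.
\end{align*}
Consider the periodic function
$$
\Gamma_n(x)=\frac{2h(x)-h(x+\ell)-h(x-\ell)+e_n}\ell+\frac\ell{\tau_n}+2\lambda_n.
$$
The two inequalities of the second line show that $\Gamma_n\geq0$ everywhere. Adding one inequality from each line, with opposite signs, shows that $|v_n^+-v_n^-|\leq\Gamma_n(x)$ if $\mathcal E_n\leq e_n$.

Since $h'$ is periodic, the second difference of $h$ has mean zero. Hence $\int_\T\Gamma_n\leq2\cdot2^{-n/2}\delta_n$. The set $Y_n=\{\Gamma_n>\delta_n/16\}$ therefore satisfies
\begin{equation}\label{Yn}
|Y_n|\leq32\cdot2^{-n/2},
\end{equation}
and
\begin{equation}\label{close}
x\notin Y_n\ \mbox{ and }\ \mathcal E_n\leq e_n\quad\Longrightarrow\quad|v_n^+-v_n^-|\leq\delta_n/16.
\end{equation}

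{\bf 6. Induction on the level.} Suppose that $\Omega_0$ holds and that $x\notin\bigcup_{n=n_0}^J(X_n\cup Y_n)$. We prove that $\mathcal E_n\leq e_n$ for $n_0\leq n\leq J$.

Write $y_\pm=\gamma_\pm(s_n)$ and $H=(h_+-h_-)(\cdot,s_n)$. By minimality,
\begin{gather*}
h_-(x,t)=h_-(y_-,s_n)+\A_-^{s_n,t}(\gamma_-),\\
h_+(y_+,s_n)+\A_+^{s_n,t}(\gamma_+)\leq h_+(y_-,s_n)+\A_+^{s_n,t}(\gamma_-).
\end{gather*}
The two actions differ only by the terms $2P_j$, so
\begin{equation}\label{excess}
\mathcal E_n\leq H(y_-)-H(y_+)+2\lambda_n\sup_{[s_n,t]}|\gamma_+-\gamma_-|.
\end{equation}
For $n=n_0$ we have $H=0$ and $|v_n^\pm|\leq\delta_n$. By \eqref{straight}, the supremum is at most $7\eps_n$. Thus
$$
\mathcal E_{n_0}\leq14\cdot2^{-11n_0}\delta_{n_0}\eps_{n_0}\leq2^{-9n_0/2-15}\delta_{n_0}\eps_{n_0}=e_{n_0}.
$$

Assume now that $\mathcal E_n\leq e_n$, with $n<J$. By \eqref{close}, \eqref{straight} and \eqref{rests},
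$$
\sup_{[s_n,t]}|\gamma_+-\gamma_-|\leq\eps_n/4,\qquad|w_n^+-w_n^-|\leq3\delta_n.
$$
The velocity $c$ found in Step 4 is then within $4\delta_n$ of both $w_n^+$ and $w_n^-$. So \eqref{gate} applies to both paths, with the same lattice. Since $|y_+-y_-|\leq\eps_n/4$, the nearest lattice point is the same for both, and
$$
d:=|y_+-y_-|\leq2^{-11n}\eps_n.
$$
Changing the slope of $\gamma_\pm$ on the first rest of $I_n$ gives
$$
h_\pm(y_\mp,s_n)\leq h_\pm(y_\pm,s_n)+w_n^\pm(y_\mp-y_\pm)+\frac{d^2}{2\tau_n}.
$$
The sum of these two inequalities yields $H(y_-)-H(y_+)\leq3\delta_nd+d^2/\tau_n$. By \eqref{excess},
$$
\mathcal E_{n+1}\leq\mathcal E_n\leq5\cdot2^{-11n}\delta_n\eps_n\leq2^{-(n+1)/2-10n-35}\delta_n\eps_n=e_{n+1}.
$$
This completes the induction.

In particular $|v_J^+-v_J^-|\leq\delta_J$, by \eqref{close}. There is no impulse between the second rest of $I_J$ and $t$, so $v_J^\pm=U_\pm(x,t-)$ for a.e.\ $x$. By \eqref{Xn} and \eqref{Yn}, the expectation in the statement is at least
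$$
\frac34-32\sum_{n\geq n_0}(4^{-n}+2^{-n/2})\geq\frac12.\qquad\qed
$$

\subsection{Conclusion: proof of Theorem~\ref{th:C}}

For $z\in Z$, let $\mu(z)=\sum_j\int_\T p_j(x_1,z+t_j)dx_1\geq0$. If $\kappa=0$, then $\mu=0$. If $\kappa=1$, there are $\lambda_{n_0}/\lambda_J$ source times, and Proposition~\ref{prop:coal} gives $\E\mu(z)\geq\lambda_{n_0}/2$.

The noise has mean zero in $x_1$, and no impulse acts during $(\frac12,1)$. On this time interval, $U_\pm$ are therefore $\eps_{n_0}$-periodic entropy solutions of the unforced Burgers equation, with means $\pm\mu(z)$. For $t\geq\frac34$, Oleinik's inequality gives $\partial_{x_1}U_\pm\leq4$, hence $|U_\pm\mp\mu(z)|\leq4\eps_{n_0}$.

Let $\mathcal D=\{(x,t):\ \frac34<t<1,\ x_2-t\in(\frac13,\frac25)\}$. If $(x,t)\in\mathcal D$ and $t\in[t_j,t_{j+1})$, then $z=x_2-t_j\in Z$ and $u_\pm(x,t)=U_\pm(x_1,t_j)$. So $\nu^J=-\partial_\xi f^J$ satisfies, on $\mathcal D$,
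$$
\left|\int\xi\,d\nu^J_{x,t}\right|\leq4\eps_{n_0},\qquad\left|\int|\xi|\,d\nu^J_{x,t}-\mu(z)\right|\leq4\eps_{n_0}.
$$
Let $\nu^{(\kappa)}$ correspond to the generalized solution given by Lemma~\ref{lem:cons}. By \eqref{LqJ}, the two moments above converge weakly to those of $\nu^{(\kappa)}$. The average of $\int|\xi|d\nu^{(\kappa)}$ over $\Omega\times\mathcal D$ is thus at most $4\eps_{n_0}$ for $\kappa=0$. For $\kappa=1$ it is at least $\lambda_{n_0}/2-4\eps_{n_0}>4\eps_{n_0}$. The two generalized solutions are therefore distinct.

Finally, $|\int\xi\,d\nu^{(1)}|\leq4\eps_{n_0}$ a.e.\ on $\Omega\times\mathcal D$. If $\nu^{(1)}$ were a Dirac mass a.e., the same bound would hold for $\int|\xi|d\nu^{(1)}$, which we have just excluded. \qed

\appendix
\section{Proof of Proposition~\ref{prop:comp}}

By weak compactness in $L^2_{\rm loc}$ and the bound $0\leq f_n\leq1$, a subsequence of $(f_n)$ converges weakly-$*$ to a predictable function $f$ with values in $[0,1]$, non-increasing in $\xi$. By \eqref{unif}, $f-\mathbf 1_{0>\xi}$ is integrable. So $\nu=-\partial_\xi f$ is a family of probability measures satisfying \eqref{nuinfty}.

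For $\phi\in C_c^1(\R)$, $\int\phi\,d\nu^n$ converges weakly-$*$ to $\int\phi\,d\nu$. Together with the tightness given by \eqref{unif}, this is convergence in the sense of Young measures. It extends to all bounded $\phi(x,\xi)$ that are measurable in $x$ and continuous in $\xi$, see \cite{CRV}. Time integrals and It\^o integrals are bounded linear operators on predictable $L^2$ processes, hence are weakly continuous. Thus every term of \eqref{kin}, except the last one, converges weakly in $L^2(\Omega\times(0,T))$ to the corresponding term for $f$. It follows that $m_n(\mathbf 1_{[0,t]}\partial_\xi\varphi)$ has a weak limit $L_\varphi(t)$ in $L^1(\Omega\times(0,T))$, and that $f$ satisfies \eqref{kin} with $L_\varphi(t)$ in place of $m(\mathbf 1_{[0,t]}\partial_\xi\varphi)$.

To identify $L_\varphi$, we use Koml\'os' theorem \cite{Kom}: a bounded sequence in $L^1(\Omega)$ has a subsequence all of whose subsequences converge a.s., in the Ces\`aro sense, to the same integrable limit. Apply it, with a diagonal extraction, to $m_n(\phi)$ for $\phi$ in a countable family of compactly supported continuous functions that determines vague convergence. The Ces\`aro means $\tilde m_n$ of a subsequence then converge vaguely, almost surely, to a random Radon measure $m\geq0$.

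The measure $m$ is adapted, because the filtration is complete and right-continuous. Fatou's lemma gives \eqref{minfty} and the bound on $\E\,m(1)$. Almost surely, $\tilde m_n(\mathbf 1_{[0,t]}\partial_\xi\varphi)\to m(\mathbf 1_{[0,t]}\partial_\xi\varphi)$ for all $t$ outside a countable set. The same sequence converges weakly in $L^1$ to $L_\varphi$, so the two limits agree a.e. This proves \eqref{kin}. \qed

\end{document}
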